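# Long Range Scattering and Modified Wave Operators for the Schrödinger–Newton Equation in the Presence of Solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct solutions of the Schrödinger–Newton equation in three dimensions which behave for large times like prescribed solitons plus prescribed radiation of arbitrary size. With one soliton, every asymptotic state $u_+$ with $\langle x\rangle u_+\in H^1$ occurs, even if part of the radiation travels at the velocity of the soliton. With any number of solitons of distinct velocities, we define modified wave operators on a dense set of asymptotic states and obtain an expansion of the solutions to all orders. The radiation is described by an amplitude and a phase, following Ginibre and Velo, and the remainder is controlled by the variational properties of the ground state.

AMS Classification: Primary 35Q55. Secondary 35P25, 35B40, 35C08.

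Key words: Long range scattering, modified wave operators, Hartree equation, solitons.

## 1. Introduction

We consider the scattering problem for the Schrödinger–Newton, or gravitational Hartree, equation
$$i\partial_tu=-\tfrac12\Delta u-V[|u|^2]u,\qquad V[\rho]=|x|^{-1}*\rho,\tag{1.1}$$
where $u$ is a complex function on $\mathbb R^{3+1}$. The Cauchy problem is globally well posed in $H^1$ [5]. The mass $\|u\|_2^2$, the momentum $P(u)=\operatorname{Im}\int\bar u\nabla u$ and the energy
$$E(u)=\tfrac12\|\nabla u\|_2^2-\tfrac12\int V[|u|^2]|u|^2$$
are conserved. At each positive mass the energy has a minimizer, which generates solitons of any velocity.

In the soliton resolution picture, a solution splits for large times into solitons and radiation. The converse question, that of the existence of wave operators, is whether prescribed solitons and prescribed radiation do occur together. For (1.1) each constituent attracts all the others with a Coulomb force, so that none of them is asymptotically free.

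The two extreme cases are understood. For radiation alone, modified wave operators were obtained for small data by Ginibre and Ozawa [4], and for large data by Ginibre and Velo [6, 8] and Nakanishi [15]. Modified scattering for small initial data is proved in [9, 16]. Xie [20] recently proved it for large data in the repulsive case, where there are no solitons. For solitons alone, Krieger, Martel and Raphaël [10] constructed two-soliton solutions, and Wu [18] treated any number of solitons (see [19] for later developments). Solitons together with large prescribed radiation were obtained by Côte [1] for generalized KdV equations with short range nonlinearity. We know of no such result for (1.1).

We prove two results, stated in full in Section 7. Neither restricts the size of the data.

(A) *Every soliton mass, every velocity and every asymptotic state $u_+$ with $\langle x\rangle u_+\in H^1$ occur together as the final state of a global solution* (Proposition 7.1).

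(B) *For any number of solitons with arbitrary masses, positions, phases and distinct velocities, modified wave operators exist on the states $u_+$ whose Fourier transform is smooth and compactly supported away from those velocities* (Proposition 7.2).

We do not remove the support condition when there are two or more solitons. In (A) we do not prove uniqueness, and we do not prescribe the position and phase of the soliton.

The method comes from the work of Ginibre and Velo on the Wave-Schrödinger system [7]. They represent the solution by an amplitude and a phase, and put into the phase only the frequencies of the potential below a power of $t$. They then build an approximate solution by iteration and solve for the difference from infinite time. Their estimates of that difference use Sobolev norms in the variable $x/t$, in which a soliton becomes a point singularity. We replace them by variational estimates.

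Several other ideas are borrowed. The combination of conservation laws with weak compactness is in the spirit of [14], and the coercivity argument is that of Weinstein [17]. The localized energy and the high order soliton profiles follow [13, 10]. The shooting argument is of the type used in [3], and uniqueness in a class of fast polynomial decay appears in [2].

Section 2 explains the construction and Section 3 collects preliminary estimates. Sections 4 and 5 solve the Cauchy problem at infinity around an approximate solution, with one and with several solitons. The approximate solutions are constructed in Section 6, and the conclusions are drawn in Section 7.

We write $\|\cdot\|_r$ for the norm in $L^r(\mathbb R^3)$, $\langle f,g\rangle=\operatorname{Re}\int f\bar g$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. The notation $A\lesssim B$ means $A\le CB$, and $O(t^{-\infty})$ means $O(t^{-k})$ for every $k$. A solution of (1.1) is always a solution in $\mathcal C(\mathbb R,H^1)$.

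## 2. Heuristics

This section defines the asymptotic functions and motivates the proofs. Let $F$ be the unitary Fourier transform, $M=\exp(i|x|^2/2t)$ and $(Df)(x)=(it)^{-3/2}f(x/t)$. The free group is $U(t)=\exp(it\Delta/2)=MDFM$. We set
$$\mathcal E(u)=i\partial_tu+\tfrac12\Delta u+V[|u|^2]u .$$
For a function $f$ of $t$ and $y=x/t$,
$$\mathcal E(MDf)=MD\big(i\partial_tf+(2t^2)^{-1}\Delta f+t^{-1}V[|f|^2]f\big).\tag{2.1}$$

Consider solitons with masses $m_j$, velocities $v_j$, profiles $Q_j$ and frequencies $\lambda_j$, $1\le j\le N$, and radiation with asymptotic state $u_+$. Let $w_+=Fu_+$. In the variable $y$ the solitons look like point masses. The total potential should therefore be $t^{-1}B(t,y)$, with $B$ tending to
$$\Phi(y)=V[|w_+|^2](y)+\sum_km_k|y-v_k|^{-1}.\tag{2.2}$$
As in [7], we write the radiation as $MD(e^{i\varphi}w)$ and split its equation into
$$\partial_tw=i(2t^2)^{-1}(\nabla+i\nabla\varphi)^2w,\qquad \partial_t\varphi=t^{-1}B.\tag{2.3}$$
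This suggests $w\to w_+$ and $\varphi\sim\Phi\ln t$, and leads to the asymptotic radiation
$$R^{as}(t)=U(t)F^{-1}\big(e^{i\Phi\ln t}w_+\big).\tag{2.4}$$
The $j$-th soliton feels the potential $t^{-1}\Phi_j(x/t)$, where $\Phi_j=\Phi-m_j|y-v_j|^{-1}$. For given positions $c_j$ and phases $\theta_j$, Newton's law leads to
$$x_j^0(t)=c_j+v_jt-\nabla\Phi_j(v_j)\ln t,$$
$$S_j^{as}=\exp\Big(i\big[\theta_j+v_j\cdot x+(\lambda_j-\tfrac12|v_j|^2)t+\Phi_j(v_j)\ln t\big]\Big)\,Q_j(x-x^0_j(t)).\tag{2.5}$$

There are two difficulties. First, a direct estimate of the difference $\varepsilon$ between a solution and an approximate solution gives at best $|\partial_t\|\varepsilon\||\le Ct^{-1}\|\varepsilon\|+\text{error}$, with $C$ large. It can be integrated from infinity only if the error decays like a high power of $t$. Second, $\Phi$ is singular at the $v_j$. If $w_+$ does not vanish there, cutting out the singularity produces an error which decays slowly.

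If $w_+$ vanishes near the $v_j$, we iterate (2.3) together with the equations of the solitons, and the error becomes as small as we please. This gives (B).

For (A) we remove the large constant instead. Subtract the radiation $R$ from $u$. The distance from $u-R$ to the solitons is controlled by the mass and energy of $u-R$. The only dangerous term in their time derivatives is the potential generated by $\operatorname{Re}(\bar R\varepsilon)$, and we split it into two parts. The short range part has a small coefficient. The long range part varies slowly, because a real potential does not change a density. The position of the soliton is then the only uncontrolled quantity, and it is fixed by a topological argument.

Proposition 4.1 carries out this argument for an abstract $R$, which is supplied by Lemma 6.1. For several solitons, the estimate is Lemma 5.1, the existence result is Proposition 5.1, and the iteration is Lemma 6.2.

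## 3. Notation and preliminary estimates

The Hardy inequality $\||x-x_0|^{-1}f\|_2\le2\|\nabla f\|_2$ and the Hardy–Littlewood–Sobolev inequality give
$$\|V[fg]\|_\infty\lesssim\|f\|_2\|\nabla g\|_2,\qquad\|\nabla V[fg]\|_\infty\lesssim\|\nabla f\|_2\|\nabla g\|_2,\qquad\|\nabla V[\rho]\|_3\lesssim\|\rho\|_{3/2}.\tag{3.1}$$
In particular $V[fg]h$ is a bounded trilinear map on $H^1$. All the Schrödinger equations below have source terms which are continuous in $H^1$, and this justifies the energy identities that we use.

**Lemma 3.1.** *Let $u_n$ and $u$ be solutions of (1.1) such that $u_n(t_0)\to u(t_0)$ weakly in $H^1$. Then $u_n(t)\to u(t)$ weakly in $H^1$ for every $t$.*

**Proof.** The $u_n$ are bounded in $H^1$ and equicontinuous in $H^{-1}$. Along a subsequence they converge at each time, weakly in $H^1$ and strongly in $L^r_{loc}$ for $r<6$. Since $|x|^{-1}$ tends to zero at infinity, $V[|u_n|^2]$ converges pointwise and boundedly. The limit thus solves (1.1) in $L^\infty(\mathbb R,H^1)$. It equals $u$, because by (3.1) the nonlinearity is Lipschitz in $L^2$ on bounded sets of $H^1$. ∎

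We use the following known facts. For each $m>0$, the minimizer of $E$ under the constraint $\|u\|_2^2=m$ is unique up to phases and translations [12]. It can be taken to be a positive radial function $Q$ in the Schwartz space $\mathcal S$, and it solves $-\frac12\Delta Q+\lambda Q=V[Q^2]Q$ for some $\lambda>0$. Let
$$L_-=-\tfrac12\Delta+\lambda-V[Q^2],\qquad L_+p=L_-p-2V[Qp]Q,\qquad\mathcal Lp=L_+\operatorname{Re}p+iL_-\operatorname{Im}p.$$
Then $L_-\ge0$, its kernel is spanned by $Q$, and the kernel of $L_+$ is spanned by the components of $\nabla Q$ [11]. With $\Lambda Q=\lambda^{-1}(Q+\frac12x\cdot\nabla Q)$, one computes
$$L_-(xQ)=-\nabla Q,\qquad L_+\Lambda Q=-Q,\qquad\langle\Lambda Q,Q\rangle=m/4\lambda.\tag{3.2}$$
We set $\operatorname{dist}(\psi)=\inf_{\theta,\xi}\|\psi-e^{i\theta}Q(\cdot-\xi)\|_{H^1}$.

**Lemma 3.2.** *(1) For $(e_1,e_2)=(\nabla Q,Q)$ and for $(e_1,e_2)=(xQ,\Lambda Q)$,*
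$$\|\varepsilon\|_{H^1}^2\le C\langle\mathcal L\varepsilon,\varepsilon\rangle+C'\big(\langle\varepsilon,Q\rangle^2+|\langle\varepsilon,e_1\rangle|^2+\langle\varepsilon,ie_2\rangle^2\big).$$

*(2) If $\operatorname{dist}(\psi)$ is small enough, then*
$$\operatorname{dist}(\psi)^2\lesssim|E(\psi)-E(Q)|+\big|\|\psi\|_2^2-m\big|.$$

*(3) For $G\in\mathcal S$ and $c\in\mathbb R$, the system*
$$\mathcal Lp+(A\cdot x+\mu-i\nu)Q=G,\qquad\langle p,Q\rangle=c,\qquad\langle p,\nabla Q\rangle=0,\qquad\langle p,iQ\rangle=0$$
*has a unique solution $(p,A,\mu,\nu)\in\mathcal S\times\mathbb R^3\times\mathbb R\times\mathbb R$. This solution is a continuous real linear function of $(G,c)$.*

**Proof.** Part (1). Since $Q$ is a minimizer, the form of $L_+$ is nonnegative on $Q^\perp$. A null vector $p$ of that form satisfies $L_+p\in\mathbb RQ$, so by (3.2) it lies in the kernel of $L_+$. The essential spectrum of $L_\pm$ is $[\lambda,\infty)$. Hence the form of $\mathcal L$ is coercive on $Q^\perp$ modulo $\nabla Q$ and $iQ$. Both choices of $(e_1,ie_2)$ have a nondegenerate pairing with those vectors.

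Part (2). Choose $\theta,\xi$ which minimize the $L^2$ distance, and write $\psi=e^{i\theta}(Q+\varepsilon)(\cdot-\xi)$. Then $\varepsilon$ is small in $H^1$ and orthogonal to $\nabla Q$ and $iQ$. Part (1) applies, since
$$2\langle\varepsilon,Q\rangle=\|\psi\|_2^2-m-\|\varepsilon\|_2^2,\qquad E(\psi)-E(Q)+\lambda(\|\psi\|_2^2-m)=\langle\mathcal L\varepsilon,\varepsilon\rangle+O(\|\varepsilon\|_{H^1}^3).$$

Part (3). The Fredholm conditions determine $A$ and $\nu$, and by (3.2) the condition $\langle p,Q\rangle=c$ determines $\mu$. This gives $p\in H^2$. The function $V[Q^2]$ and its derivatives are $O(\langle x\rangle^{-1})$, and $(\lambda-\Delta/2)^{-1}$ preserves polynomial weights. Iterating the equation therefore bounds all the seminorms of $p$ in $\mathcal S$. ∎

Finally we have $\nabla MDf=MD(iyf+t^{-1}\nabla f)$ and $U(t)F^{-1}f=MD\,e^{-i\Delta/2t}f$. For $t\ge1$ these give
$$\|MDf\|_{H^1}\lesssim\|\langle y\rangle f\|_2+t^{-1}\|\nabla f\|_2,\qquad\|U(t)F^{-1}f-MDf\|_{H^1}\lesssim t^{-1}\sum_{k\le2}\|\langle y\rangle\nabla^kf\|_2.\tag{3.3}$$

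## 4. Cauchy problem at infinity with one soliton

In this section the soliton has mass $m>0$ and velocity zero. Fix $0<a<1/4$ and let $\Omega_t=\{|x|\ge t^{1-a}\}$. We are given $R=MDf$ for $t\ge2$, and we set
$$R^\sharp=|R|+|\nabla R|,\qquad r=\mathcal E(R)+m|x|^{-1}R.$$
We assume that $R$ and $r$ are continuous in $H^1$, are supported in $\Omega_t$, and satisfy
$$\|r\|_{H^1}\lesssim t^{-1-a},\qquad\|\nabla f\|_2\lesssim t^{1/2},\tag{4.1}$$
$$\|R^\sharp\|_2+t\|R^\sharp\|_6+t\sup_{x_0}\||x-x_0|^{-1}R^\sharp\|_2\lesssim1,\qquad\||x|^{-2}R^\sharp\|_2=o(t^{a-2}).\tag{4.2}$$

**Proposition 4.1.** *Under these assumptions there exist a solution $u$ of (1.1) and functions $\theta(t)$, $\xi(t)$ such that, for large $t$,*
$$\|u(t)-R(t)-e^{i\theta(t)}Q(\cdot-\xi(t))\|_{H^1}\lesssim t^{-a},\qquad|\xi(t)|\lesssim t^{1-2a}.$$

**Proof.** For a solution $u$, let $\psi=u-R$ and $\sigma=\operatorname{Re}(\bar R\psi)$. Then
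$$\big(i\partial_t+\tfrac12\Delta+V[|u|^2]\big)R=h,\qquad\big(i\partial_t+\tfrac12\Delta+V[|u|^2]\big)\psi=-h,\tag{4.3}$$
where
$$h=r+\big(V[|\psi|^2]-m|x|^{-1}+2V[\sigma]\big)R\tag{4.4}$$
is supported in $\Omega_t$. Choose a smooth vector field $\zeta$ with $\zeta(y)=y$ for $|y|\le1$, $|\zeta(y)|\ge1$ for $|y|\ge1$, and $\zeta(y)=2y/|y|$ for $|y|\ge3$. Define
$$Y(t)=t\int\zeta(x/t)|\psi|^2dx .$$

We shall choose constants $0<\ell\le1$, $K\ge1$, $L$ and $T_0$, in that order. Implicit constants do not depend on them. We take $T_0$ large enough to absorb all terms which decay faster than the ones displayed.

Let $T>T_0$ and $|\eta|\le LT^{1-2a}$. On the ball $|\xi|\le T/2$, the map $\xi\mapsto T\int\zeta(x/T)Q(x-\xi)^2dx$ differs from $\xi\mapsto m\xi$ by $O(T^{-\infty})$ in $\mathcal C^1$. Hence there is $\xi_T$, continuous in $\eta$, such that the solution with
$$u(T)=R(T)+Q(\cdot-\xi_T)$$
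satisfies $Y(T)=\eta$. Let $t_*\ge T_0$ be the smallest time such that
$$\operatorname{dist}(\psi(t))\le e(t):=Kt^{-a},\qquad|Y(t)|\le Lt^{1-2a}\qquad\text{on }[t_*,T].\tag{4.5}$$
Steps 1 to 4 take place on that interval.

*Step 1. Location of the soliton.* Write $\psi=q+\varepsilon$, with $q=e^{i\theta}Q(\cdot-\xi)$ and $\|\varepsilon\|_{H^1}\le e$. Since $\zeta$ is bounded and Lipschitz,
$$\|\psi\|_2^2\,|\zeta(\xi/t)|\le t^{-1}|Y|+C(t^{-1}+e^2).$$
It follows that
$$|\xi|\lesssim(L+K^2)t^{1-2a}.\tag{4.6}$$
In particular $|\xi|\le t^{1-a}/4$. In the region $|x|\ge t^{1-a}/2$, the function $q$ is therefore $O(t^{-\infty})$, and the $H^1$ norm of $\psi$ is $O(e)$.

*Step 2. A first estimate of $h$.* The density $|q|^2+2\operatorname{Re}(\bar q\varepsilon)$ has integral $m+2\langle q,\varepsilon\rangle$ and decays rapidly away from $\xi$. Expanding the Coulomb kernel, we obtain on $\Omega_t$
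$$V[|\psi|^2]-m|x|^{-1}-V[|\varepsilon|^2]=2\langle q,\varepsilon\rangle|x|^{-1}+O\big((1+|\xi|)|x|^{-2}\big),$$
and the gradient of the left side is $O(|x|^{-2})$. The Minkowski inequality and (4.2) give $\|V[|\varepsilon|^2]R^\sharp\|_2\lesssim e^2/t$. By (3.1),
$$\|R\,\nabla V[|\varepsilon|^2]\|_2\lesssim\|R\|_6\|\varepsilon\|_3^2\lesssim e^2/t.$$
By (4.6) and the last condition in (4.2), $(1+|\xi|)\||x|^{-2}R^\sharp\|_2=o(t^{-1-a})$. Therefore
$$\big\|(V[|\psi|^2]-m|x|^{-1})R\big\|_{H^1}\lesssim t^{-1}|\langle q,\varepsilon\rangle|+t^{-1-a}.\tag{4.7}$$
Next, (4.2), (3.1) and Step 1 give
$$\|\sigma\|_{3/2}+\|V[\sigma]\|_\infty+\|\nabla V[\sigma]\|_\infty\lesssim e/t,\qquad\|R\,\nabla V[\sigma]\|_2\lesssim e/t^2.\tag{4.8}$$
From (4.4), (4.7) and (4.8) we conclude that
$$\|h\|_{H^1}\lesssim e/t.\tag{4.9}$$
Now $|\partial_t\|\psi\|_2^2|=2|\langle\psi,ih\rangle|\lesssim e^2/t$. Integrating from $T$ gives $|\|\psi\|_2^2-m|\lesssim e^2$, and hence $|\langle q,\varepsilon\rangle|\lesssim e^2$. The right side of (4.7) is therefore $O(t^{-1-a})$.

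*Step 3. Long and short range parts of $V[\sigma]$.* For $y_0\in\mathbb R^3$ let
$$k(y)=(|y-y_0|^2+\ell^2)^{-1/2},\qquad I(t,y_0)=\int k(x/t)\sigma\,dx .$$
Then
$$V[\sigma](x)=t^{-1}I(t,x/t)+(k_S*\sigma)(x),\qquad k_S=|x|^{-1}-(|x|^2+\ell^2t^2)^{-1/2}.$$
By scaling, $\|k_S\|_2=C(\ell t)^{1/2}$. The Young inequality, (4.2) and (4.8) give
$$\|(k_S*\sigma)R^\sharp\|_2\le\|k_S\|_2\|\sigma\|_{3/2}\|R^\sharp\|_3\lesssim\ell^{1/2}e/t.$$

For the long range part, note that $I=\langle R_k,\psi\rangle$ with $R_k=MD(kf)$. The function $R_k$ solves the first equation in (4.3), with $h$ replaced by
$$h_k=k(x/t)h+t^{-2}MD\big(\nabla k\cdot\nabla f+\tfrac12f\Delta k\big).$$
Hence $\partial_tI=-\langle ih_k,\psi\rangle+\langle R_k,ih\rangle$. Since $h-r$ is a real multiple of $R$, the last term equals $\langle R_k,ir\rangle$. The function $h_k$ is supported in $\Omega_t$, so (4.1) and (4.9) give
$$|\partial_tI|\le C_\ell\big(t^{-1}e^2+t^{-3/2}e+t^{-1-a}\big)$$
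uniformly in $y_0$. Also $I(T,y_0)=O(T^{-\infty})$. Thus $|I|\le C_\ell t^{-a}$, and (4.9) improves to
$$\|h\|_{H^1}\lesssim(\ell^{1/2}K+C_\ell)\,t^{-1-a}.\tag{4.10}$$

*Step 4. Conservation laws.* Let $W=V[|R|^2]+2V[\sigma]$ and $j=\operatorname{Im}(\bar\psi\nabla\psi)$. By (4.3), $\psi$ solves (1.1) with the additional potential $W$ and the source $h$. Therefore
$$\big|\partial_t\|\psi\|_2^2\big|+|\partial_tP(\psi)|+|\partial_tE(\psi)|\lesssim e\|h\|_{H^1}+\int(|\psi|^2+|j|)\,|\nabla W|.$$
By (4.2), $|\nabla V[|R|^2]|\lesssim t^{-2}$. For $|x|\le t^{1-a}/2$ we have
$$|\nabla V[\sigma]|\lesssim e\,\||x|^{-2}R\|_2\lesssim e\,t^{a-2}.$$
In the complementary region we use (4.8) and Step 1. The last integral is then
$$O(t^{-2}+et^{a-2}+e^3/t)=O(t^{-1-2a}).$$
We integrate from $T$, using (4.10), and apply Lemma 3.2, part (2). This gives
$$\operatorname{dist}(\psi)^2+|P(\psi)|\le C(\ell^{1/2}K^2+C_\ell K)\,t^{-2a}.$$
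Choosing first $\ell$ small and then $K$ large, we obtain
$$\operatorname{dist}(\psi)\le e/2,\qquad|P(\psi)|\le e^2.\tag{4.11}$$

Next,
$$\partial_tY=\int\big(\zeta-y\cdot\nabla\zeta\big)(x/t)\,|\psi|^2+\int j\cdot(\nabla\zeta)(x/t)+2t\langle\zeta(x/t)\psi,ih\rangle.$$
For $|x|\le t$ the first integrand vanishes and the second equals $j$. Thus $\partial_tY=P(\psi)+O(e^2)$, so that $|\partial_tY|\le C_1K^2t^{-2a}$. We choose $L$ with $(1-2a)L>C_1K^2$. Then
$$\partial_t\big(t^{2a-1}|Y|\big)<0\quad\text{at any }t\in[t_*,T]\text{ where }|Y|=Lt^{1-2a}.\tag{4.12}$$

*Step 5. Choice of $\eta$.* Suppose that $t_*>T_0$ for every $\eta$. By (4.11), equality holds at $t_*$ in the second condition of (4.5). By (4.11) and (4.12), both conditions are strict on $(t_*,T]$, and the second fails just before $t_*$.

Since the flow is continuous in $H^1$, the time $t_*$ is then a continuous function of $\eta$. It equals $T$ when $|\eta|=LT^{1-2a}$. So $\eta\mapsto Y(t_*)/|Y(t_*)|$ is a continuous map from a ball to the unit sphere which equals $\eta/|\eta|$ on the boundary. This contradicts Brouwer's theorem. Hence $t_*=T_0$ for some $\eta$.

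*Step 6. The limit $T\to\infty$.* Let $u_n$ be the solution just obtained for $T=n$. A subsequence of $u_n(T_0)$ converges weakly in $H^1$. Let $u$ be the solution which has that limit as its value at $T_0$.

Fix $t\ge T_0$. By (4.6), the parameters $\xi_n(t)$ and $e^{i\theta_n(t)}$ converge along a further subsequence. Lemma 3.1 and weak lower semicontinuity of the norm transfer the first bound in (4.5) to $u$, and (4.6) passes to the limit. ∎

## 5. Cauchy problem at infinity with several solitons

Let $v_1,\dots,v_N$ be distinct, and let $\mathcal K$ be a compact set containing none of them. Choose $d>0$ such that the balls $B(v_j,4d)$ are disjoint and do not meet $\mathcal K$. Let $\kappa$ be a smooth real function, supported in $B(0,d)$ and equal to 1 on $B(0,d/2)$.

We consider smooth approximate solutions, defined for large $t$, of the form
$$u_a=R+\sum_jS_j,\qquad S_j=e^{i(\gamma_j+\dot x_j\cdot z_j)}\kappa(z_j/t)\,q_j(t,z_j),\qquad z_j=x-x_j(t),\tag{5.1}$$
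with $R$ supported in $t\mathcal K$. We set $W_j(t,z)=V[|u_a-S_j|^2](x_j+z)$ and assume that, for some $b$ and all large $t$,
$$t|\dot x_j-v_j|+t^2|\ddot x_j|+t^2\|q_j-Q_j\|_{H^1}+t^2\big|\dot\gamma_j-\lambda_j-\tfrac12|\dot x_j|^2-W_j(t,0)\big|\le b,\tag{5.2}$$
$$\|R\|_{H^1}+t\sup_{x_0}\||x-x_0|^{-1}R\|_2\le b.\tag{5.3}$$
For large $t$, the supports of the terms in (5.1) are at mutual distance at least $2dt$. In this section $\|\cdot\|$ is the norm in $H^1$.

**Lemma 5.1.** *There exists $k_0\ge3$, depending only on $b$, $\kappa$, $d$ and the $m_j,v_j$, with the following property. Let $k\ge k_0$, let $t_1$ be large, and let $t_1<T\le\infty$. Let $\varepsilon$ and $G$ be continuous in $H^1$ and satisfy*
$$i\partial_t\varepsilon+\tfrac12\Delta\varepsilon+V[|u_a|^2]\varepsilon+2V[\operatorname{Re}\bar u_a\varepsilon]u_a=G\tag{5.4}$$
*between $t_1$ and $T$, with $\varepsilon(T)=0$ if $T<\infty$. If $X=\sup t^k\|\varepsilon\|$ and $Z=\sup t^{k+2}\|G\|$ are finite, then $X\le Z$.*

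**Proof.** All constants below are independent of $k$.

*Step 1. Reduction of the equation.* Let
$$\sigma_j=e^{i(\gamma_j+v_j\cdot z_j)}\kappa(z_j/t)Q_j(z_j),\qquad A_j\varepsilon=\kappa(z_j/t)V[Q_j^2](z_j)\,\varepsilon+2V[\operatorname{Re}\bar\sigma_j\varepsilon]\sigma_j.$$
The operators $A_j$ and $H_0=-\frac12\Delta-\sum A_j$ are symmetric for $\langle\cdot,\cdot\rangle$.

We have $\|S_j-\sigma_j\|\lesssim1/t$, and $(1-\kappa(z/t))V[Q_j^2]$ is $O(1/t)$ in $W^{1,\infty}$. By (5.3), $V[|R|^2]$ and $V[\operatorname{Re}\bar R\varepsilon]$ are respectively $O(1/t)$ and $O(\|\varepsilon\|/t)$ in $W^{1,\infty}$. On the support of $u_a-S_j$, the function $V[\operatorname{Re}\bar S_j\varepsilon]$ and its gradient are $O(\|\varepsilon\|/t)$. Hence
$$\partial_t\varepsilon=-iH_0\varepsilon+G_1,\qquad\|G_1\|\lesssim t^{-1}\|\varepsilon\|+\|G\|.$$

*Step 2. An almost conserved form.* Choose smooth functions $\alpha(y)\in\mathbb R$ and $\beta(y)\in\mathbb R^3$, constant outside a compact set, such that $\alpha\ge\frac12|\beta|^2+\min\lambda_j$ and
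$$\beta=v_j,\qquad\alpha=\alpha_j:=\lambda_j+\tfrac12|v_j|^2\qquad\text{on }B(v_j,3d).$$
With these functions evaluated at $x/t$, define
$$\Gamma=\alpha+\tfrac i2(\beta\cdot\nabla+\nabla\cdot\beta),\qquad\mathcal F=\langle(H_0+\Gamma)\varepsilon,\varepsilon\rangle.$$
The forms of $\partial_t\Gamma$ and $i[\Delta,\Gamma]$ are $O(\|\varepsilon\|^2/t)$. Therefore
$$\partial_t\mathcal F=\sum_j\big(2\langle\Gamma\varepsilon,iA_j\varepsilon\rangle-\langle(\partial_tA_j)\varepsilon,\varepsilon\rangle\big)+O\big(t^{-1}\|\varepsilon\|^2+\|\varepsilon\|\|G\|\big).$$
Apart from the cutoff, whose time derivative is harmless, $A_j$ is a fixed operator conjugated by the phase $\gamma_j$ and the translation by $x_j$. The generator of that motion is $i\dot\gamma_j-\dot x_j\cdot\nabla$. By (5.2) it equals $i\alpha_j-v_j\cdot\nabla$, up to coefficients of size $O(1/t)$. On the support of $A_j\varepsilon$ the latter operator is $i\Gamma$. Thus
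$$\langle(\partial_tA_j)\varepsilon,\varepsilon\rangle=-2\langle A_j\varepsilon,i\Gamma\varepsilon\rangle+O(\|\varepsilon\|^2/t),$$
and the main terms in the sum cancel. Integrating from $T$ we obtain
$$|\mathcal F|\lesssim k^{-1}(X+Z)^2t^{-2k}.\tag{5.5}$$

*Step 3. The null directions.* Fix $j$ and omit it from the notation. Let
$$\tilde\varepsilon(t,z)=e^{-i(\gamma+\dot x\cdot z)}\varepsilon(t,x(t)+z).$$
In this frame $i\partial_t+\frac12\Delta$ becomes
$$i\partial_t+\tfrac12\Delta-\dot\gamma+\tfrac12|\dot x|^2-\ddot x\cdot z.\tag{5.6}$$
The separation of the supports gives
$$W(t,z)=W(t,0)+O(t^{-2}\langle z\rangle^2),$$
$$2V[\operatorname{Re}\overline{(u_a-S)}\varepsilon](x(t)+z)=\omega(t)+O(t^{-2}\langle z\rangle^2\|\varepsilon\|),$$
where $\omega$ is real and $|\omega|\lesssim\|\varepsilon\|/t$. By (5.2) it follows that
$$\partial_t\tilde\varepsilon=-i\mathcal L\tilde\varepsilon+i\omega Q+G_2,$$
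where the pairing of $G_2$ with any fixed Schwartz function is $O(t^{-2}\|\varepsilon\|+\|G\|)$. Let
$$\pi_1=\langle\tilde\varepsilon,Q\rangle,\qquad\pi_2=\langle\tilde\varepsilon,i\nabla Q\rangle,\qquad\pi_3=\langle\tilde\varepsilon,zQ\rangle,\qquad\pi_4=\langle\tilde\varepsilon,i\Lambda Q\rangle.$$
By (3.2) and $\langle Q,\nabla Q\rangle=0$,
$$|\dot\pi_1|+|\dot\pi_2|\lesssim t^{-2}\|\varepsilon\|+\|G\|,\qquad|\dot\pi_3+\pi_2|+|\dot\pi_4-\pi_1|\lesssim t^{-1}\|\varepsilon\|+\|G\|.$$
Integrating successively, we find
$$t|\pi_1|+t|\pi_2|+|\pi_3|+|\pi_4|\lesssim k^{-1}(X+Z)t^{-k}.\tag{5.7}$$

*Step 4. Coercivity.* Take a smooth partition $\chi_0^2+\dots+\chi_N^2=1$ in the variable $y$, where for $j\ge1$ the function $\chi_j$ equals 1 on $B(v_j,2d)$ and is supported in $B(v_j,3d)$. Let $\varepsilon_j=e^{-i(\gamma_j+v_j\cdot z_j)}\chi_j\varepsilon$, regarded as a function of $z_j$. Then
$$\mathcal F=\sum_{j\ge1}\langle\mathcal L_j\varepsilon_j,\varepsilon_j\rangle+\tfrac12\|(\nabla-i\beta)\chi_0\varepsilon\|_2^2+\int(\alpha-\tfrac12|\beta|^2)|\chi_0\varepsilon|^2+O(\|\varepsilon\|^2/t).$$
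The pairings of $\varepsilon_j$ with $Q_j$, $zQ_j$ and $i\Lambda Q_j$ differ from those of Step 3 by $O(\|\varepsilon\|/t)$. Lemma 3.2, part (1), together with (5.5) and (5.7), gives $X^2\le Ck^{-1}(X+Z)^2$. For $k\ge4C$ this implies $X\le Z$. ∎

**Proposition 5.1.** *Let $k\ge k_0$ and assume that $\|\mathcal E(u_a)\|\lesssim t^{-k-3}$. Then (1.1) has exactly one solution $u$ such that $\|u-u_a\|=O(t^{-k})$ as $t\to\infty$.*

**Proof.** Let $u_T$ be the solution with $u_T(T)=u_a(T)$. The difference $\varepsilon=u_T-u_a$ solves (5.4), with $\|G\|\lesssim t^{-k-3}+\|\varepsilon\|^2$ as long as $\|\varepsilon\|\le1$. On any interval $[t_1,T]$ where $X\le1$, Lemma 5.1 gives
$$X\le Z\lesssim t_1^{-1}+t_1^{2-k}.$$
By continuity, $X\le1$ on $[T_0,T]$ for some $T_0$ independent of $T$. A weak limit as $T\to\infty$ and Lemma 3.1 give $u$.

The difference of two such solutions solves (5.4) with $\|G\|\lesssim t^{-k}\|\varepsilon\|$. Lemma 5.1 with $T=\infty$ gives $X\lesssim t_1^{2-k}X$. Hence $X=0$ for large $t_1$, and the two solutions coincide. ∎

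## 6. Choice of the asymptotic functions and remainder estimates

We begin with one soliton at rest. Let $\eta\in\mathcal C_0^\infty$ be real with integral 1, and let $\eta_t=t^{3/2}\eta(t^{1/2}\cdot)$. Convolution with $\eta_t$ is a smooth form of the frequency cutoff of [7], placed at $t^{1/2}$. Let $\chi$ be smooth with $0\le\chi\le1$, $\chi(y)=0$ for $|y|\le1$ and $\chi(y)=1$ for $|y|\ge2$. Set $\chi_t=\chi(t^a\cdot)$ and
$$B_+=V[|w_+|^2],\qquad B_L=\eta_t*B_+,\qquad w_L=\eta_t*w_+,$$
$$\varphi=(B_L+m|y|^{-1})\ln t,\qquad f=e^{i\varphi}\chi_tw_L.\tag{6.1}$$

**Lemma 6.1.** *Let $0<a<1/4$ and $\langle y\rangle w_+\in H^1$. Then $R=MDf$ satisfies the assumptions of Section 4. Moreover $\|R-R^{as}\|_{H^1}\lesssim t^{-a}$, where $R^{as}$ is defined by (2.4) with $N=1$, $m_1=m$ and $v_1=0$.*

**Proof.** The support and continuity properties are clear. By (3.1), $B_+$ is Lipschitz. The usual estimates for mollifiers give
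$$\|B_+-B_L\|_\infty+t\|\partial_tB_L\|_\infty+\|\langle y\rangle(w_+-w_L)\|_2+t\|\langle y\rangle\partial_tw_L\|_2\lesssim t^{-1/2},$$
$$\|\nabla^kB_L\|_\infty+t\|\nabla^k\partial_tB_L\|_\infty+\|\langle y\rangle\nabla^kw_L\|_2+t\|\nabla^k\partial_tw_L\|_2\lesssim t^{(k-1)/2}\qquad(k\ge1).$$
By the Hardy inequality, the $L^2$ norm of $w_L$ on $\{|y|\le2t^{-a}\}$ is $O(t^{-a})$. Hence
$$\|\langle y\rangle(\chi_tw_L-w_+)\|_2+t\|\langle y\rangle\partial_t(\chi_tw_L)\|_2\lesssim t^{-a}.\tag{6.2}$$
On the support of $\chi_t$ we have $|y|^{-2}\ln t\lesssim t^{1/2}$, since $a<1/4$. Therefore, for $k\ge1$,
$$|\nabla^k(e^{i\varphi}\chi_t)|\lesssim\min\big(t^{k/2},\ t^{(k-1)/2}(1+t^a|y|^{-1})\ln t\big).$$
We use the second bound, with the Hardy inequality, when no derivative falls on $w_L$, and the first bound otherwise. This gives
$$\|\langle y\rangle\nabla^kf\|_2\lesssim t^{a+(k-1)/2}\ln t,\qquad k=1,2,3.\tag{6.3}$$

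We next prove (4.2). We have
$$R^\sharp\lesssim t^{-3/2}\big(\langle y\rangle\chi_t|w_L|+t^{-1}|\nabla f|\big).$$
The first estimate in (4.2) follows from (6.3) and the Hardy and Sobolev inequalities. For the second, note that $\langle y\rangle|y|^{-1}w_L$ converges in $L^2$, while $t^{-a}|y|^{-1}\chi_t$ is bounded by 1 and tends to zero pointwise. Thus $\|\langle y\rangle|y|^{-2}\chi_tw_L\|_2=o(t^a)$. Also $t^{-1}\||y|^{-2}\nabla f\|_2\lesssim t^{3a-1}\ln t$, which tends to zero.

By (2.1), $r=MDg$ with
$$g=t^{-1}\big(V[|f|^2]-B_L\big)f-(\ln t)(\partial_tB_L)f+ie^{i\varphi}\partial_t(\chi_tw_L)+(2t^2)^{-1}\Delta f.$$
The Hardy inequality and (6.2) give $\|V[|f|^2]-B_+\|_\infty\lesssim t^{-a}$ and $\|\nabla V[|f|^2]\|_\infty\lesssim1$. Collecting the estimates, we obtain
$$\|\langle y\rangle g\|_2\lesssim t^{-1-a}+t^{a-3/2}\ln t\lesssim t^{-1-a},\qquad\|\nabla g\|_2\lesssim t^{-1/2}.$$
With (3.3) and (6.3), this proves (4.1).

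Finally $\|\langle y\rangle(f-e^{i\Phi\ln t}w_+)\|_2\lesssim t^{-a}$ by (6.2). The estimate of $R-R^{as}$ now follows from (3.3) and (6.3). ∎

We turn to several solitons. Let $w_+\in\mathcal C_0^\infty(\mathbb R^3\setminus\{v_1,\dots,v_N\})$ and $\mathcal K=\operatorname{supp}w_+$. Let $u^{as}=R^{as}+\sum_jS_j^{as}$, as defined in (2.4) and (2.5).

**Lemma 6.2.** *There are functions $u_n$, $n\ge1$, of the form (5.1), which satisfy (5.2) and (5.3) for $t\ge t_n$ with $b$ independent of $n$. For every $\delta>0$,*
$$\|\mathcal E(u_n)\|_{H^1}\lesssim t^{-n-1},\qquad\|u_{n+1}-u_n\|_{H^1}\lesssim t^{-n+\delta},\qquad\|u_n-u^{as}\|_{H^1}\lesssim t^{-1+\delta}.$$

**Proof.** Let $\mathfrak S^s$ be the class of smooth functions $g$ of large $t$ such that $\partial_t^lg=O(t^{s-l+\delta})$ for all $l\ge0$ and $\delta>0$. The values are numbers, vectors, smooth functions of $y$ on a compact set, or Schwartz functions of $z$, and the bound is required in every seminorm. For $s<-1$, the operation $\int_t^\infty$ maps $\mathfrak S^s$ into $\mathfrak S^{s+1}$.

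*The unknowns.* We consider collections $\mathsf X=(w,(x_j,p_j,A_j,\mu_j,\nu_j)_j)$, where $w$ is supported in $\mathcal K$, $A_j\in\mathbb R^3$, $\mu_j,\nu_j\in\mathbb R$, and
$$w-w_+\in\mathfrak S^{-1},\qquad x_j-x_j^0\in\mathfrak S^{-1},\qquad(p_j,A_j,\mu_j,\nu_j)\in\mathfrak S^{-3}.\tag{6.4}$$
We set $q_j=Q_j+p_j$ and
$$B_j(t,y)=\int\frac{\kappa(z/t)^2|q_j(t,z)|^2}{|y-(x_j+z)/t|}\,dz,\qquad B=V[|w|^2]+\sum_jB_j.$$
Then $B-\Phi\in\mathfrak S^{-1}$ near $\mathcal K$, and $B-B_j-\Phi_j\in\mathfrak S^{-1}$ on $B(v_j,3d)$. Define
$$\varphi=\Phi\ln t-\int_t^\infty(B-\Phi)\frac{ds}s,\qquad R=MD(e^{i\varphi}w).$$
The potential of Section 5 is $W_j(t,z)=t^{-1}(B-B_j)(t,(x_j+z)/t)$. Its tidal part is
$$T_j=\kappa(z/2t)\big(W_j(t,z)-W_j(t,0)-z\cdot\nabla W_j(t,0)\big).$$
By the Taylor formula, multiplication by $T_j$ maps Schwartz valued functions in $\mathfrak S^s$ into $\mathfrak S^{s-3}$. Finally $\gamma_j$ is defined by
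$$\dot\gamma_j=\lambda_j+\tfrac12|\dot x_j|^2+W_j(t,0)+\mu_j,$$
$$\gamma_j-\big[\theta_j+v_j\cdot x_j^0+(\lambda_j-\tfrac12|v_j|^2)t+\Phi_j(v_j)\ln t\big]\in\mathfrak S^{-1}.$$
This is possible because the time derivative of the last expression is in $\mathfrak S^{-2}$. Thus $\mathsf X$ determines a function $u_a$ of the form (5.1).

*The equations.* By (2.1) and (5.6), $\mathcal E(u_a)=O(t^{-\infty})$ if $w$ solves the first equation of (2.3) and, for each $j$ (omitted from the notation),
$$\ddot x=\nabla W(t,0)+A,\tag{6.5}$$
$$i\partial_tq+\tfrac12\Delta q-\lambda q+V[|q|^2]q+(T-A\cdot z-\mu+i\nu)q=0,\tag{6.6}$$
with $\nu=0$. The errors due to the cutoffs are $O(t^{-\infty})$ because $q$ is a Schwartz function. Let $\mathcal N(p)$ be the sum of the quadratic and cubic terms in $p$ of $V[|q|^2]q$. Then (6.6) reads
$$\mathcal Lp+(A\cdot z+\mu-i\nu)Q=G:=i\partial_tp+\mathcal N(p)+Tq-(A\cdot z+\mu-i\nu)p.$$

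*The iteration.* We define a map $\mathsf X\mapsto\mathsf X'$ by
$$w'=w_+-i\int_t^\infty(2s^2)^{-1}(\nabla+i\nabla\varphi)^2w\,ds,$$
$$x_j'=x_j^0+\int_t^\infty\!ds\int_s^\infty\!d\tau\,\big(\nabla W_j(\tau,0)+A_j-\tau^{-2}\nabla\Phi_j(v_j)\big).$$
For $(p_j',A_j',\mu_j',\nu_j')$ we take the solution given by Lemma 3.2, part (3), with data $G_j$ and $c=-\frac12\|p_j\|_2^2$. This map preserves (6.4).

Say that two collections agree to order $n\ge1$ if their differences satisfy
$$\delta w\in\mathfrak S^{-n},\qquad\delta x_j\in\mathfrak S^{1-n},\qquad\delta(p_j,A_j,\mu_j,\nu_j)\in\mathfrak S^{-n-2}.$$
In that case $\delta(x_j/t)\in\mathfrak S^{-n}$. Hence $\delta B$ and $\delta\varphi$ are in $\mathfrak S^{-n}$ near $\mathcal K$, and $\delta(B-B_j)\in\mathfrak S^{-n}$ on $B(v_j,3d)$. It follows that
$$\delta\nabla W_j(t,0)\in\mathfrak S^{-n-2},\qquad\delta(T_jq_j)\in\mathfrak S^{-n-3},\qquad\delta G_j\in\mathfrak S^{-n-3},\qquad\delta\|p_j\|_2^2\in\mathfrak S^{-n-3}.$$
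Therefore the images of the two collections agree to order $n+1$.

Start from $\mathsf X_0=(w_+,(x_j^0,0,0,0,0)_j)$, and let $\mathsf X_n$ be the iterates and $u_n$ the associated functions. By (6.4), $\mathsf X_0$ and $\mathsf X_1$ agree to order 1. Hence $\mathsf X_n$ and $\mathsf X_{n+1}$ agree to order $n+1$.

*The remainders.* It follows that $\mathsf X_n$ solves (2.3) and (6.5) modulo $\mathfrak S^{-n-2}$, and (6.6) modulo $\mathfrak S^{-n-3}$. The choice of $c$ gives $\|q_j\|_2^2-m_j\in\mathfrak S^{-n-3}$. Pairing (6.6) with $iq_j$ yields
$$\tfrac12\partial_t\|q_j\|_2^2+\nu_j\|q_j\|_2^2\in\mathfrak S^{-n-3},$$
so that $\nu_j\in\mathfrak S^{-n-3}$. With (3.3), this proves the estimate of $\mathcal E(u_n)$.

The differences of $x_j$ and of $\gamma_j$ between $\mathsf X_n$ and $\mathsf X_{n+1}$ are in $\mathfrak S^{-n}$, and all the other differences are smaller. This gives the estimate of $u_{n+1}-u_n$. The estimate of $u_n-u^{as}$ follows from (6.4), (3.3) and the definitions of $\varphi$ and $\gamma_j$.

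Finally, by (6.4), the upper limits as $t\to\infty$ of the left sides of (5.2) and (5.3) are bounded in terms of $w_+$ and the $\nabla\Phi_j(v_j)$ alone. Hence $b$ can be taken independent of $n$. ∎

## 7. Wave operators and asymptotics for $u$

We can now state the main results. The first concerns one soliton and general radiation.

**Proposition 7.1.** *Let $m>0$ and let $Q$ be the ground state of mass $m$. Let $v\in\mathbb R^3$, $\langle x\rangle u_+\in H^1$ and $0<a<1/4$. Set*
$$\Phi(y)=V[|Fu_+|^2](y)+m|y-v|^{-1}.$$
*Then there exist a solution $u\in\mathcal C(\mathbb R,H^1)$ of (1.1) and functions $\theta(t)$, $x(t)$ such that, for large $t$,*
$$\Big\|u(t)-e^{i\theta(t)+iv\cdot x}Q(\cdot-x(t))-U(t)\,e^{i\Phi(-i\nabla)\ln t}u_+\Big\|_{H^1}\le Ct^{-a},$$
$$|x(t)-vt|\le Ct^{1-2a}.$$

**Proof.** The assumption on $u_+$ is equivalent to $\langle y\rangle Fu_+\in H^1$. The Galilei transformation $u\mapsto e^{i(v\cdot x-|v|^2t/2)}u(t,x-vt)$ preserves (1.1) and maps $U(t)F^{-1}g$ to $U(t)F^{-1}g(\cdot-v)$. We may therefore take $v=0$. The result then follows from Lemma 6.1 and Proposition 4.1. ∎

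The second result concerns any number of solitons.

**Proposition 7.2.** *Let $N\ge1$. For $1\le j\le N$ let $m_j>0$, $\theta_j\in\mathbb R$ and $c_j,v_j\in\mathbb R^3$, with the $v_j$ distinct. Let $Fu_+\in\mathcal C_0^\infty(\mathbb R^3\setminus\{v_1,\dots,v_N\})$, and let $u_n$ be the functions of Lemma 6.2.*

*(1) There is a unique solution $u\in\mathcal C(\mathbb R,H^1)$ of (1.1) such that, for every $n\ge1$ and $\delta>0$,*
$$\|u(t)-u_n(t)\|_{H^1}=O(t^{-n+\delta})\qquad\text{as }t\to\infty.$$
*The modified wave operator is defined as the map $\Omega:(u_+,(m_j,v_j,c_j,\theta_j)_j)\mapsto u$.*

*(2) With $\Phi$ and $S_j^{as}$ given by (2.2) and (2.5), that solution satisfies, for every $\delta>0$,*
$$\Big\|u(t)-\sum_jS_j^{as}(t)-U(t)\,e^{i\Phi(-i\nabla)\ln t}u_+\Big\|_{H^1}=O(t^{-1+\delta}).$$

**Proof.** Part (1). Since $b$ in Lemma 6.2 does not depend on $n$, neither does $k_0$. For $n\ge k_0+2$, Proposition 5.1 with $k=n-2$ gives a unique solution $u^{(n)}$ such that $\|u^{(n)}-u_n\|_{H^1}=O(t^{2-n})$.

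For $n'>n$, Lemma 6.2 shows that $u^{(n')}$ has the same property. Hence all these solutions coincide with a single solution $u$. The stated estimate follows by comparing $u_n$ with $u_{n'}$ for large $n'$.

Part (2) follows from Part (1) and the last estimate of Lemma 6.2. ∎

**Remark 7.1.** In Proposition 7.2 each part of the solution modifies the others at leading order. The radiation displaces the $j$-th soliton by $-\nabla V[|Fu_+|^2](v_j)\ln t$, and that soliton adds $m_j|y-v_j|^{-1}\ln t$ to the phase of the radiation. The admissible states $u_+$ are dense in $H^1$.

**Remark 7.2.** The proof of Proposition 7.1 uses the global mass and energy of $u-R$. With several solitons these have to be localized, which brings back the large constant of Lemma 5.1. For that reason the case $N\ge2$, with $Fu_+$ not vanishing near the $v_j$, is left open. Neither proposition addresses asymptotic completeness.

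## References

[1] R. Côte, Construction of solutions to the subcritical gKdV equations with a given asymptotical behavior, J. Funct. Anal. 241 (2006).

[2] R. Côte, X. Friederich, On smoothness and uniqueness of multi-solitons of the non-linear Schrödinger equations, Comm. Partial Differential Equations 46 (2021).

[3] R. Côte, Y. Martel, F. Merle, Construction of multi-soliton solutions for the $L^2$-supercritical gKdV and NLS equations, Rev. Mat. Iberoam. 27 (2011).

[4] J. Ginibre, T. Ozawa, Long range scattering for non-linear Schrödinger and Hartree equations in space dimension $n\ge2$, Comm. Math. Phys. 151 (1993).

[5] J. Ginibre, G. Velo, On a class of non linear Schrödinger equations with non local interaction, Math. Z. 170 (1980).

[6] J. Ginibre, G. Velo, Long range scattering and modified wave operators for some Hartree type equations, arXiv:math/9807031.

[7] J. Ginibre, G. Velo, Long range scattering and modified wave operators for the Wave-Schrödinger system, Ann. Henri Poincaré 3 (2002).

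[8] J. Ginibre, G. Velo, Modified wave operators without loss of regularity for some long range Hartree equations I, arXiv:1205.4943.

[9] N. Hayashi, P. I. Naumkin, Asymptotics for large time of solutions to the nonlinear Schrödinger and Hartree equations, Amer. J. Math. 120 (1998).

[10] J. Krieger, Y. Martel, P. Raphaël, Two-soliton solutions to the three-dimensional gravitational Hartree equation, Comm. Pure Appl. Math. 62 (2009).

[11] E. Lenzmann, Uniqueness of ground states for pseudorelativistic Hartree equations, Anal. PDE 2 (2009).

[12] E. H. Lieb, Existence and uniqueness of the minimizing solution of Choquard's nonlinear equation, Stud. Appl. Math. 57 (1977).

[13] Y. Martel, F. Merle, Multi solitary waves for nonlinear Schrödinger equations, Ann. Inst. H. Poincaré Anal. Non Linéaire 23 (2006).

[14] K. Nakanishi, Asymptotically-free solutions for the short-range nonlinear Schrödinger equation, SIAM J. Math. Anal. 32 (2001).

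[15] K. Nakanishi, Modified wave operators for the Hartree equation with data, image and convergence in the same space, Commun. Pure Appl. Anal. 1 (2002).

[16] B. Pausader, M. Xie, A physical-space approach to modified scattering for the 3D Hartree equation: full-space and Robin half-space, arXiv:2610.21002.

[17] M. I. Weinstein, Lyapunov stability of ground states of nonlinear dispersive evolution equations, Comm. Pure Appl. Math. 39 (1986).

[18] Y. Wu, Existence of multisoliton solutions of the gravitational Hartree equation in three dimensions, preprint (2025).

[19] Y. Wu, Expansive solutions with prescribed asymptotics of the classical $N$-body problem, arXiv:2606.11509.

[20] M. Xie, Modified scattering for the 3D Hartree equation with singular external potentials, arXiv:2610.32939.
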